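\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\dC}{\dot{\mathbf{C}}}
\DeclareMathOperator{\supp}{supp}

\title[Uniqueness in linearized elastic inverse scattering]{A short proof of uniqueness in linearized anisotropic elastic inverse scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lassas, Ma, Oksanen, Salo and Zhai proved that the single scattering of nine plane waves determines an arbitrary anisotropic perturbation of a homogeneous isotropic elastic medium. We give a short proof of their theorem, based on Huygens' principle and Liouville's theorem. We also show that six of the nine waves suffice, and that no five plane waves do.
\end{abstract}

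\maketitle

\section{Introduction}

Small vibrations of a solid with density $\rho$ and elastic tensor $\mathbf{C}=(c_{ijk\ell})$ are governed by the system
\begin{equation}\label{elastic}
\rho\,\partial_t^2u_i-\sum_{j,k,\ell}\partial_j(c_{ijk\ell}\partial_ku_\ell)=0\quad\text{in }\R^3\times\R .
\end{equation}
All sums in this paper are written out; repeated indices are not summed. Our reference medium has density $1$ and the constant isotropic tensor $\mathbf{C}_0$ with Lam\'e parameters $\lambda_0,\mu_0$, where $\mu_0>0$ and $3\lambda_0+2\mu_0>0$. Put
\[
c_s^2=\mu_0,\qquad c_p^2=\lambda_0+2\mu_0,\qquad \gamma=c_p^2-c_s^2=\lambda_0+\mu_0>0 .
\]
In this medium \eqref{elastic} becomes $(\partial_t^2-L)u=0$, with $L=\mu_0\Delta+\gamma\nabla\nabla\cdot$. It is solved by the plane waves
\[
u_0=\alpha H_0(ct-\theta\cdot x),\qquad \theta\in\mathbb{S}^2,
\]
where $H_0$ is the Heaviside function and either $\alpha=\theta$, $c=c_p$ (a $P$-wave) or $\alpha\perp\theta$, $c=c_s$ (an $S$-wave).

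Suppose that the medium is perturbed inside the open unit ball $\Omega$. The forward map $\mathcal{A}$ takes $(\mathbf{C},\rho)$ to the solutions of \eqref{elastic} that equal $u_0$ for $t\ll0$, observed in $\Omega^c\times(-\infty,T]$. We are concerned with its linearization at $(\mathbf{C}_0,1)$. Let $\dC=(\dot c_{ijk\ell})$ and $\dot\rho$ be smooth and compactly supported in $\Omega$, with
\[
\dot c_{ijk\ell}=\dot c_{jik\ell}=\dot c_{k\ell ij},\qquad\text{and hence}\qquad \dot c_{ijk\ell}=\dot c_{ij\ell k}.
\]
Then $\mathcal{A}'[\mathbf{C}_0,1](\dC,\dot\rho)(\cdot,\cdot\,;\theta,\alpha)$ is the restriction to $\Omega^c\times(-\infty,T]$ of the unique distributional solution $\dot u$ of
\begin{equation}\label{linear}
\big((\partial_t^2-L)\dot u\big)_i=\sum_{j,k,\ell}\partial_j(\dot c_{ijk\ell}\partial_ku_{0\ell})-\dot\rho\,\partial_t^2u_{0i},
\qquad \dot u=0\ \text{ for }t\ll0 .
\end{equation}

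For the nonlinear problem with anisotropic $\mathbf{C}$, boundary measurements are known to determine certain piecewise analytic media \cite{dHNZ} and, generically, the boundary values of the coefficients \cite{ISSW}. A linearized time-harmonic problem was solved for transversely isotropic perturbations in \cite{YZ}. The general perturbation, with all $22$ parameters, was first treated by Lassas, Ma, Oksanen, Salo and Zhai \cite{LMOSZ}, using methods from fixed angle scattering \cite{RS,MPS}. Their main result \cite[Theorem 1.1]{LMOSZ} is the following, stated there for sufficiently large $T$. Here $\e_1,\e_2,\e_3$ is the standard basis of $\R^3$.

\begin{theorem}\label{main}
Let $T>3/c_s$. Suppose that $\mathcal{A}'[\mathbf{C}_0,1](\dC,\dot\rho)(x,t;\e_k,\e_\ell)=0$ for all $(x,t)\in\Omega^c\times(-\infty,T]$ and all $k,\ell\in\{1,2,3\}$. Then $\dC=0$ and $\dot\rho=0$.
\end{theorem}

The only earlier proof known to us is that of \cite{LMOSZ}. It treats the four channels $PP$, $SP$, $PS$, $SS$ separately, each by a progressive wave expansion and unique continuation, and then eliminates the unknowns from a large system of differential equations of order up to four. Our proof needs neither expansions nor unique continuation, and it handles all channels at once. We show that a scattered wave which is invisible from outside must consist of a single term,
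\[
\dot u=w(x)\,\delta(ct-\theta\cdot x).
\]
The vector field $w$ is then a much more convenient unknown than $\dC$. The $S$-waves $(\e_k,\e_\ell)$ and $(\e_\ell,\e_k)$ turn out to produce the same $w$, which is orthogonal to both $\e_k$ and $\e_\ell$, and the theorem follows in a few lines.

Several ingredients come from earlier work. From \cite{LMOSZ} we keep the use of divergence and curl, the comparison of singularities on the wave front, and the order of elimination: first the pairs of $S$-waves, where the operator $\partial_1^2-\partial_2^2$ already appears, and then the $P$-waves. That a nonradiating source generates a compactly supported field is a classical idea \cite{DW,F}. Huygens' principle is applied to the linearized acoustic fixed angle problem in \cite{MPS}, and the Fourier transform to elastic source problems in \cite{BHKY}. Dividing an entire Fourier transform by a polynomial is the standard way to study compactly supported solutions, see \cite[Section 7.3]{H}.

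\medskip

The same reduction gives the least possible number of incident waves.

\begin{theorem}\label{six}
Theorem \ref{main} remains true if its hypothesis is assumed only for
\[
(k,\ell)=(1,1),\ (2,2),\ (3,3),\ (1,2),\ (2,3),\ (3,1).
\]
On the other hand, for any five incident plane waves there is a perturbation $(\dC,\dot\rho)\neq0$ for which all five scattered waves $\dot u$ vanish identically.
\end{theorem}

The paper \cite{LMOSZ} also contains a stability result for isotropic perturbations, which we do not discuss.

Section \ref{sec:main} contains the whole proof of Theorem \ref{main}. Theorem \ref{six} is proved afterwards, in Section \ref{sec:six}.

\section{Invisible scattered waves and injectivity of the linearized map}\label{sec:main}

We use two textbook facts.

\begin{itemize}
\item[(H)] \emph{Huygens' principle} \cite[Section 6.2]{H}. Let $c>0$. If $h\in\mathcal{D}'(\R^3\times\R)$ vanishes for $t\ll0$ and $g=(\partial_t^2-c^2\Delta)h$ has compact support, then $\supp h\subset\supp g+\{(x,t):|x|=ct\}$.
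\item[(F)] The Fourier transform of a compactly supported distribution is entire \cite[Theorem 7.1.14]{H}. Consequently, a nonzero scalar differential operator with constant coefficients is injective on compactly supported distributions. So is $L$, since its symbol $-\mu_0|\xi|^2I-\gamma\,\xi\xi^{T}$ is invertible for real $\xi\neq0$.
\end{itemize}

\subsection{Send a plane wave, observe nothing}
Fix $k,\ell$ and take the incident wave $u_0=\e_\ell H_0(z)$, where $z=ct-x_k$. Thus $c=c_p$ if $k=\ell$, and $c=c_s$ otherwise. Introduce the symmetric matrix
\[
\sigma=\sigma^{k\ell}=(\dot c_{ijk\ell})_{i,j=1}^3 ,\qquad (\nabla\cdot\sigma)_i=\sum_j\partial_j\sigma_{ij}.
\]
Then \eqref{linear} reads
\begin{equation}\label{source}
(\partial_t^2-L)\dot u=F,\qquad F=(\sigma\e_k-c^2\dot\rho\,\e_\ell)\,\delta'(z)-(\nabla\cdot\sigma)\,\delta(z).
\end{equation}

\begin{lemma}\label{front}
If $T>3/c_s$ and $\dot u=0$ in $\{|x|>1,\ t<T\}$, then $\dot u=w(x)\delta(z)$ for some compactly supported vector distribution $w=w^{k\ell}$ on $\R^3$.
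\end{lemma}

\begin{proof}
We first show that $\dot u$ has compact support. The source $F$ is supported in $\{|x|\le1,\ |t|\le1/c_s\}$, and
\[
(\partial_t^2-c_p^2\Delta)\,\nabla\cdot\dot u=\nabla\cdot F,\qquad
(\partial_t^2-c_s^2\Delta)\,\nabla\times\dot u=\nabla\times F .
\]
By (H), both $\nabla\cdot\dot u$ and $\nabla\times\dot u$ vanish where $c_st>|x|+2$. They also vanish in $\{|x|>1,\ t<T\}$, and these two open sets cover the slab $3/c_s<t<T$. In the slab, therefore, $\Delta\dot u=0$ and $\dot u$ is supported in $|x|\le 1$. Testing in $t$ and using (F), we get $\dot u=0$ there. As $F=0$ for $t>1/c_s$, uniqueness for the Cauchy problem gives $\dot u=0$ for all $t>3/c_s$. So $\dot u$ has compact support.

Now use $(x,z)$ as coordinates, so that $\partial_t$ becomes $c\,\partial_z$ and $\nabla$ becomes $\nabla-\e_k\partial_z$. Let $V(\xi,\tau)$ and $G(\xi,\tau)$ be the Fourier transforms of $\dot u$ and $F$ in these coordinates. Then $V$ is entire, and $G$ is a polynomial of degree at most one in $\tau$. Fix $\xi\in\R^3$ with $\xi_k\ne0$, and for $\tau\in\mathbb{C}$ put
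\[
q=\xi-\tau\e_k,\qquad a_s=c_s^2\,q\cdot q-c^2\tau^2,\qquad a_p=c_p^2\,q\cdot q-c^2\tau^2 ,
\]
the dot product being bilinear. Equation \eqref{source} says that $a_sV+\gamma(q\cdot V)q=G$. The dot product with $q$ gives $a_p\,q\cdot V=q\cdot G$, and hence
\[
a_sa_pV=a_pG-\gamma(q\cdot G)\,q .
\]
The right side is a polynomial in $\tau$ of degree at most three. Since $q\cdot q=\tau^2-2\xi_k\tau+|\xi|^2$ and $c$ is one of the two distinct speeds, one of $a_s,a_p$ has degree exactly one and the other has degree exactly two. Thus the entire function $\tau\mapsto V(\xi,\tau)$ is bounded, and by Liouville's theorem it is constant. By continuity, $V(\xi,\tau)=V(\xi,0)$ for every $\xi\in\R^3$. This means that $\dot u=w(x)\delta(z)$ with $w=\int\dot u\,dz$.
\end{proof}

We return to the coordinates $(x,t)$ and compute
\begin{align*}
(\partial_t^2-L)\big(w\,\delta(z)\big)={}&\big[(c^2-\mu_0)w-\gamma w_k\e_k\big]\delta''(z)\\
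&+\big[2\mu_0\partial_kw+\gamma\nabla w_k+\gamma(\nabla\cdot w)\e_k\big]\delta'(z)-(Lw)\,\delta(z).
\end{align*}
Comparing the coefficients of $\delta''$, $\delta'$ and $\delta$ with those in \eqref{source}, we obtain
\begin{gather}
w=w_k\e_k\ \text{ if }k=\ell,\qquad w_k=0\ \text{ if }k\neq\ell,\label{pol}\\
\sigma\e_k=c^2\dot\rho\,\e_\ell+2\mu_0\partial_kw+\gamma\nabla w_k+\gamma(\nabla\cdot w)\e_k,\label{col}\\
\nabla\cdot\sigma=Lw.\label{div}
\end{gather}
Because $\sigma$ is symmetric, the divergence of $\sigma\e_k$ is the $k$th component of $\nabla\cdot\sigma$. By \eqref{col} and \eqref{div} this amounts to
\begin{equation}\label{rho}
c^2\partial_\ell\dot\rho+2\mu_0\partial_k\nabla\cdot w+\lambda_0\Delta w_k=0 .
\end{equation}

Under the hypothesis of Theorem \ref{main}, the identities \eqref{pol}--\eqref{rho} hold for every pair $(k,\ell)$. Everything in them has compact support, so (F) is always applicable.

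\subsection{Send $S$-waves}\label{sec:S}
Let $\{k,\ell,m\}=\{1,2,3\}$. The waves $(\e_k,\e_\ell)$ and $(\e_\ell,\e_k)$ have the same matrix $\sigma=\sigma^{k\ell}=\sigma^{\ell k}$. By \eqref{div} and the injectivity of $L$, they also have the same field $w$. Applying \eqref{pol} to both waves, we get $w=w_m\e_m$. Applying \eqref{rho} to both, with $c^2=\mu_0$, we get
\[
\partial_\ell\dot\rho+2\partial_k\partial_mw_m=0,\qquad \partial_k\dot\rho+2\partial_\ell\partial_mw_m=0 .
\]
Hence $(\partial_k^2-\partial_\ell^2)\dot\rho=0$, so $\dot\rho=0$. Then $\partial_k\partial_mw_m=0$, so $w=0$. Now \eqref{col} gives $\sigma\e_k=\sigma\e_\ell=0$. The only remaining entry of $\sigma$ is $\sigma_{mm}$, and \eqref{div} says that $\partial_m\sigma_{mm}=0$. We have shown that
\begin{equation}\label{shear}
\dot\rho=0,\qquad \sigma^{k\ell}=0\quad\text{for }k\neq\ell .
\end{equation}

\subsection{Send $P$-waves}\label{sec:P}
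Let $k=\ell$. The matrix $\sigma=\sigma^{kk}$ is diagonal, since for $i\ne j$ we have $\sigma_{ij}=\dot c_{kkij}=0$ by \eqref{shear}. By \eqref{pol}, $w=w_k\e_k$, so for $j\neq k$ the $j$th component of \eqref{col} is $0=\gamma\,\partial_jw_k$. Hence $w=0$. Then \eqref{div} says that $\partial_i\sigma_{ii}=0$ for each $i$, and so $\sigma^{kk}=0$. Together with \eqref{shear}, this proves Theorem \ref{main}. \qed

\section{Determination from six incident waves}\label{sec:six}

In this section $(k,\ell,m)$ runs over the cyclic permutations of $(1,2,3)$.

\begin{proof}[Proof of Theorem \ref{six}]
The identities \eqref{pol}--\eqref{rho} are now available for the pairs $(k,k)$ and $(k,\ell)$. By \eqref{pol} we can write
\[
w^{kk}=f_k\e_k,\qquad w^{k\ell}=g_k\e_\ell+h_k\e_m .
\]

We begin with the density. The entry $\dot c_{kkk\ell}$ is both the $\ell$th component of $\sigma^{kk}\e_k$ and the $k$th component of $\sigma^{k\ell}\e_k$. So \eqref{col} gives $\partial_\ell f_k=\nabla\cdot w^{k\ell}$. Then \eqref{rho} for $(k,\ell)$ becomes $\partial_\ell(\dot\rho+2\partial_kf_k)=0$, whence $\dot\rho=-2\partial_kf_k$. Inserting this into \eqref{rho} for $(k,k)$, we find
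\[
(\lambda_0\Delta-2\gamma\partial_k^2)f_k=0 .
\]
This operator is nonzero because $\gamma>0$. Therefore $f_k=0$, $\dot\rho=0$ and $\nabla\cdot w^{k\ell}=0$, and \eqref{col}, \eqref{div} reduce to
\begin{equation}\label{reduced}
\sigma^{kk}\e_k=0,\quad \nabla\cdot\sigma^{kk}=0,\quad
\sigma^{k\ell}\e_k=2\mu_0\partial_kw^{k\ell},\quad \nabla\cdot\sigma^{k\ell}=\mu_0\Delta w^{k\ell}.
\end{equation}

By \eqref{reduced} and the symmetries of $\dC$, the $\ell$th row of $\sigma^{k\ell}$ consists of
\begin{equation}\label{row}
\sigma^{k\ell}_{\ell k}=2\mu_0\partial_kg_k,\qquad
\sigma^{k\ell}_{\ell\ell}=\sigma^{\ell\ell}_{k\ell}=0,\qquad
\sigma^{k\ell}_{\ell m}=\sigma^{\ell m}_{k\ell}=2\mu_0\partial_\ell h_\ell .
\end{equation}
Its divergence is $\mu_0\Delta g_k$, so $(\Delta-2\partial_k^2)g_k=2\partial_\ell\partial_mh_\ell$. Since $\partial_mg_\ell+\partial_kh_\ell=\nabla\cdot w^{\ell m}=0$, applying $\partial_k$ gives
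\[
\partial_k(\Delta-2\partial_k^2)g_k=-2\partial_\ell\partial_m^2g_\ell .
\]
Going once around the cycle, we arrive at
\[
\partial_1\partial_2\partial_3\Big(\prod_{j=1}^3(\Delta-2\partial_j^2)+8\,\partial_1^2\partial_2^2\partial_3^2\Big)g_k=0 .
\]
The coefficient of $\partial_1^6$ in the bracket is $-1$, so $g_k=0$ by (F). Then $\partial_mh_k=\nabla\cdot w^{k\ell}=0$, so $h_k=0$. By \eqref{reduced} and \eqref{row}, the matrix $\sigma^{k\ell}$ is divergence free and its rows $k$ and $\ell$ vanish. As in Section \ref{sec:S}, it is zero. Each $\sigma^{kk}$ is then diagonal and divergence free, hence zero as in Section \ref{sec:P}. This proves the first assertion.

For the second, let $(\theta_n,\alpha_n)$, $1\le n\le5$, be the given waves. The symmetric $3\times3$ matrices form a space of dimension six, so some symmetric $B\neq0$ satisfies $\theta_n\cdot B\alpha_n=0$ for all $n$. Take $\dot\rho=0$ and $\dot c_{ijk\ell}=\phi B_{ij}B_{k\ell}$ for all indices, with $0\neq\phi\in C_c^\infty(\Omega)$. For each of the five waves the right side of \eqref{linear} is zero, and so $\dot u=0$.
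\end{proof}

\end{document}
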